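\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cU{\mathcal{U}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\dimm{\underline{\dim}_H}

\begin{document}
\title{A short proof of the heterogeneous ubiquity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many sets studied in metric approximation theory have the form $\limsup_{n\to+\infty}U_n$, where each $U_n$ is a small open subset of a ball $B_n$ of $\R^d$ and the balls $B_n$ are known to be well spread. A ubiquity theorem, or mass transference principle, turns this knowledge into a lower bound for the Hausdorff dimension of the limsup set.

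The model is the theorem of Jarn\'ik and Besicovitch. The intervals $B(p/q,q^{-2})$ cover each irrational number infinitely often, and once their radii are raised to a power $\delta\geq1$, their limsup set has dimension $1/\delta$. Beresnevich and Velani \cite{BV} proved a general principle of this kind for sequences of balls whose limsup set has full Lebesgue measure. Koivusalo and Rams \cite{KR} replaced the contracted balls by open sets of any shape, whose size is measured by their Hausdorff content.

In dynamics and in multifractal analysis, the balls are often spread according to a singular measure $\mu$. Barral and Seuret \cite{BS} treated measures with suitable self-similarity properties. Daviaud \cite[Theorem 2.2]{D} then obtained a theorem valid for every Borel probability measure (see \cite{D2} for a later version of that work and \cite{AD} for a survey). The proof in \cite{D} builds a Cantor set, with two layers in each generation, and a measure on it. It uses Frostman's lemma, the covering and density theorems of Besicovitch, a selection of doubling scales and a decomposition according to the local dimension of $\mu$. It ends with a case-by-case estimate of the mass of a ball.

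Simpler approaches to mass transference are known under additional hypotheses. Persson \cite{P} uses Riesz energies for the Lebesgue measure. Eriksson-Bique \cite{EB} and He \cite{He1} pass from content bounds for unions to content bounds for limsup sets, the former for doubling gauges on balls and the latter for Ahlfors regular measures. In \cite{He2}, He treats singular measures which are quasi-self-conformal. None of these statements contains the theorem for an arbitrary measure.

The purpose of this article is to prove Daviaud's theorem in full, gauge function included, directly from the definitions. No auxiliary measure is constructed, and none of the tools listed above is needed. The proof rests on one observation: for $s$ below the dimension to be reached, if balls $A_i$ with $\sum_i|A_i|^s<+\infty$ cover $\mu$-almost all of $\Omega\cap\bigcup_{n\geq g}U_n$, where $\Omega$ is open, then they cover $\mu$-almost all of $\Omega$. This statement involves no constant, so nothing is lost when it is iterated.

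The other ingredients are borrowed. The covering property and the essential content are Daviaud's notions. Studying the unions $\bigcup_{n\geq g}U_n$ before their intersection is the point of view of Falconer \cite{F}, and of \cite{EB,He1}. Comparing the size of a test ball with that of the balls $B_n$ it meets is standard in the subject. The use of nested relatively compact open sets comes from the theory of sets with large intersection (\cite{F}, see also \cite{NS}). Extracting a limit from a sequence of coverings is a classical device, found in proofs of the increasing sets lemma \cite{Da,R}.

\section{Definitions and main statements}

The space $\R^d$ carries the norm $\|\cdot\|_\infty$, so the closed ball $B(x,r)$ is a cube. Balls are closed and have positive radius unless stated otherwise. We write $|B|$ for the diameter of $B=B(x,r)$, and $\lambda B=B(x,\lambda r)$. The set of Borel probability measures on $\R^d$ is denoted by $\mathcal M(\R^d)$.

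A \emph{gauge function} is a map $\zeta:\R^+\to\R^+$ which is increasing near $0$ and satisfies $\zeta(0)=0$. A \emph{family} always means a finite (possibly empty) or countable family of balls. For a family $\cA$, set
$$
\Sigma_\zeta(\cA)=\sum_{A\in\cA}\zeta(|A|)\qquad\text{and}\qquad \Sigma_s(\cA)=\sum_{A\in\cA}|A|^s .
$$
Given $\mu\in\mathcal M(\R^d)$, we say that $\cA$ \emph{almost covers} a Borel set $E$ if $\mu(E\setminus\bigcup\cA)=0$.

\begin{definition}
For $t\in(0,+\infty]$, let $\cH^\zeta_t(E)$ be the infimum of $\Sigma_\zeta(\cA)$ over the families $\cA$ of balls of diameter at most $t$ which cover $E$. The Hausdorff measure of $E$ is $\cH^\zeta(E)=\sup_{t>0}\cH^\zeta_t(E)$, and its Hausdorff content is $\cH^\zeta_\infty(E)$. When $\zeta(r)=r^s$, these are written $\cH^s(E)$ and $\cH^s_\infty(E)$.
\end{definition}

\begin{definition}
The lower Hausdorff dimension of $\mu\in\mathcal M(\R^d)$ is
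$$
\dimm(\mu)=\operatorname{ess\,inf}_\mu\Big(\liminf_{r\to0^+}\frac{\log\mu(B(x,r))}{\log r}\Big)\in[0,d].
$$
\end{definition}

\subsection{The $\mu$-a.c.\ property}

The next three definitions are those of \cite{D}. The first says in what sense the balls are well spread.

\begin{definition}\label{ac}
Let $\mu\in\mathcal M(\R^d)$ and $\cN\subset\N$. A sequence of balls $(B_n)_{n\in\cN}$ is $\mu$-asymptotically covering ($\mu$-a.c.) if there is $C>0$ with the following property. For every open set $\Omega$ and every $g\in\N$, there is a finite set $I\subset\{n\in\cN:n\geq g\}$ such that the balls $B_n$, $n\in I$, are pairwise disjoint, lie in $\Omega$, and satisfy
$$
\sum_{n\in I}\mu(B_n)\geq C\mu(\Omega).
$$
\end{definition}

\subsection{Essential content and the main theorem}

\begin{definition}
For $\mu\in\mathcal M(\R^d)$ and $s\geq0$, the $\mu$-essential Hausdorff content of a Borel set $U$ is
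$$
\cH^{\mu,s}_\infty(U)=\inf\{\cH^s_\infty(E):\ E\subset U,\ \mu(E)=\mu(U)\}.
$$
\end{definition}

Taking $E=U\cap\bigcup\cA$ shows that
\begin{equation}\label{almost}
\cH^{\mu,s}_\infty(U)\leq\Sigma_s(\cA)\qquad\text{whenever $\cA$ almost covers $U$.}
\end{equation}

\begin{definition}\label{crit}
Let $\mu\in\mathcal M(\R^d)$, let $\cB=(B_n)_{n\in\N}$ be a sequence of balls and let $\cU=(U_n)_{n\in\N}$ be a sequence of Borel sets. Set
\begin{align*}
s_\mu(B_n,U_n)&=\sup\{s\geq0:\ \cH^{\mu,s}_\infty(U_n)\geq\mu(B_n)\},\\
\cN_\mu(\cB,\cU,s)&=\{n\in\N:\ s_\mu(B_n,U_n)\geq s\},\\
s(\mu,\cB,\cU)&=\sup\{s\geq0:\ (B_n)_{n\in\cN_\mu(\cB,\cU,s)}\text{ is $\mu$-a.c.}\}.
\end{align*}
\end{definition}

Here is the theorem to be proved.

\begin{theorem}[Daviaud \cite{D}]\label{main}
Let $\cB=(B_n)_{n\in\N}$ be a sequence of closed balls of $\R^d$ with $|B_n|\to0$, and let $\cU=(U_n)_{n\in\N}$ be a sequence of open sets with $U_n\subset B_n$. Let $\mu\in\mathcal M(\R^d)$ and
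$$
\sigma=\min\{s(\mu,\cB,\cU),\dimm(\mu)\}.
$$
If $\sigma>0$, there is a gauge function $\zeta$ such that
$$
\lim_{r\to0^+}\frac{\log\zeta(r)}{\log r}=\sigma\qquad\text{and}\qquad\cH^\zeta\Big(\limsup_{n\to+\infty}U_n\Big)>0.
$$
In all cases, $\dim_H(\limsup_{n\to+\infty}U_n)\geq\sigma$.
\end{theorem}

\begin{remark}
The existence of $\zeta$ is stronger than the dimension bound. A countable union of sets whose dimensions increase strictly to $\sigma$ has dimension $\sigma$, yet it is $\cH^\zeta$-null for every $\zeta$ such that $\log\zeta(r)/\log r\to\sigma$.
\end{remark}

Consider the open sets
$$
V_g=\bigcup_{n\geq g}U_n,\qquad\text{so that}\qquad\limsup_{n\to+\infty}U_n=\bigcap_{g\geq1}V_g .
$$
The sequences $\cB$ and $\cU$ enter the proof only through the following statement.

\begin{proposition}\label{key}
In the setting of Theorem \ref{main}, let $0<s<\sigma$, let $\Omega$ be open and let $g\in\N$. If a family $\cA$ with $\Sigma_s(\cA)<+\infty$ almost covers $\Omega\cap V_g$, then it almost covers $\Omega$.
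\end{proposition}

\subsection{Application to contents and to countable intersections}

Proposition \ref{key} has two further consequences, which are not needed for Theorem \ref{main}.

\begin{corollary}\label{content}
In the setting of Theorem \ref{main}, for every $0<s<\sigma$ and every open set $\Omega$,
$$
\cH^s_\infty\Big(\Omega\cap\limsup_{n\to+\infty}U_n\Big)\geq\cH^{\mu,s}_\infty(\Omega).
$$
\end{corollary}

\begin{corollary}\label{inter}
Let $\mu\in\mathcal M(\R^d)$ and, for each $p\in\N$, let $\cB^p$ and $\cU^p=(U^p_n)_{n\in\N}$ be as in Theorem \ref{main}. Suppose that $\sigma=\min\{\inf_p s(\mu,\cB^p,\cU^p),\dimm(\mu)\}$ is positive. Then, for every open set $\Omega$ with $\mu(\Omega)>0$, the conclusions of Theorem \ref{main} hold for the set $\Omega\cap\bigcap_{p}\limsup_{n\to+\infty}U^p_n$.
\end{corollary}

Section \ref{sec-proof} contains the proofs of Proposition \ref{key} and Theorem \ref{main}. The two corollaries are derived in Section \ref{sec-appli}.

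\section{Proof of Theorem \ref{main}}\label{sec-proof}

There is nothing to prove when $\sigma\leq0$, so we assume $\sigma>0$. In particular $\dimm(\mu)>0$, and $\mu$ has no atoms.

\subsection{Preliminary facts}

The first lemma is standard. It says that a family with small $\Sigma_s$ covers little mass.

\begin{lemma}\label{small}
Let $0<s<\dimm(\mu)$. Then
$$
\omega_s(\delta):=\sup\Big\{\mu\Big(\bigcup\cA\Big):\ \Sigma_s(\cA)\leq\delta\Big\}\longrightarrow0\qquad\text{as }\delta\to0 .
$$
\end{lemma}

\begin{proof}
Let $F_M=\{x:\ \mu(B(x,r))\leq Mr^s\text{ for all }r>0\}$. This is a Borel set, since it suffices to test rational $r$. As $s<\dimm(\mu)$, the sets $F_M$ increase to a set of full measure when $M\to+\infty$. A ball $A$ containing a point $x\in F_M$ lies in $B(x,|A|)$, so $\mu(A)\leq M|A|^s$. Hence $\omega_s(\delta)\leq\mu(\R^d\setminus F_M)+M\delta$. Let $\delta\to0$, then $M\to+\infty$.
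\end{proof}

The construction will keep track of the mass which a family with $\Sigma_\zeta\leq1$ must leave uncovered:
$$
m_\zeta(\Omega)=\inf\Big\{\mu\Big(\Omega\setminus\bigcup\cA\Big):\ \Sigma_\zeta(\cA)\leq1\Big\}.
$$

\begin{lemma}\label{attained}
Let $0<s<\dimm(\mu)$ and let $\zeta$ be a continuous gauge function such that
\begin{equation}\label{dom}
r^s\leq\zeta(r)\qquad\text{whenever }\zeta(r)\leq1 .
\end{equation}
Then, for every bounded open set $\Omega$, the infimum $m_\zeta(\Omega)$ is attained.
\end{lemma}

\begin{proof}
In this proof we allow balls of radius $0$. They have no effect, because $\zeta(0)=0$ and $\mu$ has no atoms.

Take a minimizing sequence of families $(\cA^j)_{j\geq1}$, and discard the balls which miss $\Omega$. By \eqref{dom}, $\Sigma_s(\cA^j)\leq1$. We can therefore list $\cA^j$ as $A^j_1,A^j_2,\dots$ by non-increasing diameter, completing a finite list with copies of $\{0\}$, and then $|A^j_i|\leq i^{-1/s}$. The centers and radii are bounded. After a diagonal extraction, for each $i$ the center and radius of $A^j_i$ converge, as $j\to+\infty$, to those of a closed ball $A_i$. By continuity of $\zeta$, one has $\sum_i\zeta(|A_i|)\leq1$.

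Fix $t\in(s,\dimm(\mu))$ and $N\geq1$. A point outside $\bigcup_{i\leq N}A_i$ is outside $\bigcup_{i\leq N}A^j_i$ for all large $j$. So Fatou's lemma gives
$$
\mu\Big(\Omega\setminus\bigcup_{i\geq1}A_i\Big)\leq\liminf_{j\to+\infty}\mu\Big(\Omega\setminus\bigcup_{i\leq N}A^j_i\Big)\leq m_\zeta(\Omega)+\omega_t\Big(\sum_{i>N}i^{-t/s}\Big),
$$
where the last term bounds $\mu(\bigcup_{i>N}A_i^j)$ for every $j$. By Lemma \ref{small}, this term tends to $0$ as $N\to+\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

By Definition \ref{crit}, there is $s'>s$ such that, with $\cN=\cN_\mu(\cB,\cU,s')$, the sequence $(B_n)_{n\in\cN}$ is $\mu$-a.c., with some constant $C$. Note that
\begin{equation}\label{cost}
\mu(B_n)\leq\Sigma_s(\cA')\qquad\text{if $n\in\cN$ and $\cA'$ almost covers $U_n$.}
\end{equation}
Indeed, this is clear if $\cA'$ contains a ball of diameter at least $1$. Otherwise, pick $u>s$ with $\mu(B_n)\leq\cH^{\mu,u}_\infty(U_n)$. Then \eqref{almost} gives $\mu(B_n)\leq\Sigma_u(\cA')\leq\Sigma_s(\cA')$.

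Write $\cA=(A_i)_{i\geq1}$ (the list may be finite), fix $N\geq1$ and set $\tau_N=\sum_{i>N}|A_i|^s$. Apply Definition \ref{ac} to the open set $\Omega\setminus\bigcup_{i\leq N}A_i$. This gives pairwise disjoint balls $B_n\subset\Omega$, indexed by a finite set $I\subset\{n\in\cN:n\geq g\}$, which meet no $A_i$ with $i\leq N$ and satisfy
\begin{equation}\label{total}
C\mu\Big(\Omega\setminus\bigcup\cA\Big)\leq\sum_{n\in I}\mu(B_n).
\end{equation}

Let $J$ be the set of $n\in I$ such that $B_n$ meets some $A_i$ with $|A_i|\geq|B_n|$. In that case $i>N$ and $B_n\subset3A_i$. Hence
\begin{equation}\label{first}
\sum_{n\in J}\mu(B_n)\leq\mu\Big(\bigcup_{i>N}3A_i\Big)\leq\omega_s(3^s\tau_N).
\end{equation}

Now let $n\in I\setminus J$. Every cube $A_i$ which meets $B_n$ is smaller than $B_n$, and so has a vertex in $B_n$: in each coordinate, an interval which meets a longer interval has an endpoint in it. Since the $B_n$ are disjoint, each $A_i$ meets at most $2^d$ of the balls $B_n$, $n\in I\setminus J$. Moreover $U_n\subset\Omega\cap V_g$, so the $A_i$ which meet $B_n$ almost cover $U_n$. By \eqref{cost},
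\begin{equation}\label{second}
\sum_{n\in I\setminus J}\mu(B_n)\leq\sum_{n\in I\setminus J}\ \sum_{i:\,A_i\cap B_n\neq\emptyset}|A_i|^s\leq2^d\tau_N .
\end{equation}

Combining \eqref{total}, \eqref{first} and \eqref{second}, we get
$$
C\mu\Big(\Omega\setminus\bigcup\cA\Big)\leq\omega_s(3^s\tau_N)+2^d\tau_N .
$$
As $N\to+\infty$, we have $\tau_N\to0$, and the right-hand side tends to $0$ by Lemma \ref{small}.\qed

\subsection{Construction of the compact set and the gauge function}\label{construction}

Fix $0<s_1<s_2<\cdots$ converging to $\sigma$. We construct numbers $M_k\geq k$ and bounded open sets $\Omega_k$ such that, with
$$
\zeta_k(r)=\min_{1\leq j\leq k}M_jr^{s_j},
$$
one has, for every $k\geq1$,
\begin{equation}\label{rec}
m_{\zeta_k}(\Omega_k)>0\qquad\text{and}\qquad\overline{\Omega_{k+1}}\subset\Omega_k\cap V_k .
\end{equation}
Whatever the $M_j\geq1$, the gauge $\zeta_k$ is continuous, exceeds $1$ for $r>1$, and is at least $r^{s_k}$ for $r\leq1$. So it satisfies \eqref{dom} with $s=s_k$.

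\subsubsection{First step}
Let $\Omega_1$ be any bounded open set of positive measure. By Lemma \ref{small}, choose $M_1\geq1$ with $\omega_{s_1}(1/M_1)<\mu(\Omega_1)$. Then $m_{\zeta_1}(\Omega_1)>0$.

\subsubsection{Recurrence}
Suppose that $m_{\zeta_k}(\Omega_k)>0$, and set
$$
W=\Omega_k\cap V_k,\qquad a=m_{\zeta_k}(W).
$$
Then $a>0$. Otherwise, Lemma \ref{attained} would give a family $\cA$ which almost covers $W$ and satisfies $\Sigma_{s_k}(\cA)\leq\Sigma_{\zeta_k}(\cA)\leq1$. By Proposition \ref{key} it would almost cover $\Omega_k$, contradicting $m_{\zeta_k}(\Omega_k)>0$.

Let $\Omega_{k+1}=\{x:\operatorname{dist}(x,\R^d\setminus W)>\rho\}$, an open set whose closure lies in $W$. Choose $\rho>0$ so small and, by Lemma \ref{small}, $M_{k+1}\geq k+1$ so large that
$$
\mu(W\setminus\Omega_{k+1})\leq a/3\qquad\text{and}\qquad\omega_{s_{k+1}}(1/M_{k+1})\leq a/3 .
$$
Let $\cA$ be a family with $\Sigma_{\zeta_{k+1}}(\cA)\leq1$. Sort its balls according to which term realizes the minimum in $\zeta_{k+1}(r)=\min\{\zeta_k(r),M_{k+1}r^{s_{k+1}}\}$. This splits $\cA$ into families $\cA'$ and $\cA''$ with $\Sigma_{\zeta_k}(\cA')\leq1$ and $\Sigma_{s_{k+1}}(\cA'')\leq1/M_{k+1}$. Therefore
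$$
\mu\Big(\Omega_{k+1}\setminus\bigcup\cA\Big)\geq\mu\Big(W\setminus\bigcup\cA'\Big)-\mu(W\setminus\Omega_{k+1})-\mu\Big(\bigcup\cA''\Big)\geq\frac a3 .
$$
Thus $m_{\zeta_{k+1}}(\Omega_{k+1})>0$, and the recurrence is complete.

\subsubsection{End of the proof}
Set
$$
K=\bigcap_{k\geq1}\overline{\Omega_k}\qquad\text{and}\qquad\zeta(r)=\inf_{k\geq1}M_kr^{s_k}.
$$
By \eqref{rec}, $K$ is a compact subset of $\bigcap_kV_k=\limsup_{n\to+\infty}U_n$.

Since $M_kr^{s_k}\geq k\min\{1,r^\sigma\}$, on each compact subset of $(0,+\infty)$ one has $\zeta=\zeta_k$ for all large $k$. So $\zeta$ is continuous and increasing on $(0,+\infty)$. Moreover,
$$
r^\sigma\leq\zeta(r)\leq M_kr^{s_k}\qquad(0\leq r\leq1,\ k\geq1).
$$
Hence $\zeta$ is a gauge function and $\log\zeta(r)/\log r\to\sigma$ as $r\to0^+$.

Suppose that $K$ is covered by a family $\cA$ with $\Sigma_\zeta(\cA)<1$. Enlarging the balls slightly, we may assume that their interiors cover $K$, and then, by compactness, that $\cA$ is finite. The compact sets $\overline{\Omega_k}$ decrease to $K$, so $\cA$ covers $\Omega_k$ for all large $k$. Since $\cA$ is finite, we also have $\Sigma_{\zeta_k}(\cA)=\Sigma_\zeta(\cA)<1$ for all large $k$. This contradicts $m_{\zeta_k}(\Omega_k)>0$. Consequently
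$$
\cH^\zeta\Big(\limsup_{n\to+\infty}U_n\Big)\geq\cH^\zeta_\infty(K)\geq1 .
$$
Finally, $\zeta(r)\leq M_kr^{s_k}$ gives $\cH^{s_k}(K)\geq1/M_k$ for every $k$, so $\dim_H(K)\geq\sigma$. Theorem \ref{main} is proved.\qed

\section{Applications of Proposition \ref{key}}\label{sec-appli}

\subsection{Proof of Corollary \ref{content}}

Let $\cA$ be a family covering $\Omega\cap\bigcap_gV_g$, with $\Sigma_s(\cA)<+\infty$. Take $\lambda>1$ such that every ball of $\lambda\cA=(\lambda A)_{A\in\cA}$ has $\mu$-null boundary. This excludes only countably many values of $\lambda$. Let $F$ be the complement of the union of the interiors of these balls, and let
$$
X=\Omega\cap\operatorname{supp}(\mu|_F).
$$
The set $X$ is locally compact. It is contained in $\Omega\cap F$, so it misses $\bigcap_gV_g$.

Let $O\subset\Omega$ be an open set meeting $X$. Then $\mu(O\cap F)>0$, which means that $\lambda\cA$ does not almost cover $O$. By Proposition \ref{key}, it does not almost cover $O\cap V_g$ either. So $\mu(O\cap V_g\cap F)>0$, and $O\cap V_g$ meets $X$.

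Thus the sets $V_g\cap X$ are open and dense in $X$, and their intersection is empty. By Baire's theorem, $X=\emptyset$. Hence $\lambda\cA$ almost covers $\Omega$, and \eqref{almost} gives $\cH^{\mu,s}_\infty(\Omega)\leq\lambda^s\Sigma_s(\cA)$. Let $\lambda\to1$ and take the infimum over $\cA$.\qed

\begin{remark}
By Lemma \ref{small}, $\cH^{\mu,s}_\infty(\R^d)>0$ for $0<s<\dimm(\mu)$. So Corollary \ref{content} already gives the dimension bound of Theorem \ref{main}. Lemma \ref{attained} and Section \ref{construction} are needed only for the gauge function.
\end{remark}

\subsection{Proof of Corollary \ref{inter}}

Section \ref{construction} uses only two properties of the sets $V_k$: they are open, and each satisfies the conclusion of Proposition \ref{key} for all $0<s<\sigma$. So the construction applies when $(V_k)_{k\geq1}$ is an enumeration of the sets $\bigcup_{n\geq g}U^p_n$, $(p,g)\in\N^2$. Starting from $\Omega_1\subset\Omega$, it yields a compact set $K\subset\Omega\cap\bigcap_p\limsup_{n\to+\infty}U^p_n$ and a gauge function $\zeta$ with $\log\zeta(r)/\log r\to\sigma$ and $\cH^\zeta(K)\geq1$.\qed

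\end{document}
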